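\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
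\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wght}{wght}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Values of Pellarin's Multiple Zeta Functions]{Values of Pellarin's Multiple Zeta Functions and a Schanuel Inequality in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pellarin's multiple zeta values are entire functions of several variables which interpolate the Dirichlet-Goss multiple $L$-values. We prove an inequality of Schanuel type for their values at all points, algebraic or not, whose coordinates avoid the Frobenius orbit of $\theta$. At algebraic points it determines all algebraic relations among the values of Pellarin $L$-series, and it shows that every non-zero value of any depth is transcendental. As an application at transcendental points, we prove that the zeros of the odd Pellarin $L$-series in one variable, of weight prime to the characteristic, are algebraically independent apart from finitely many for each series.
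\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Schanuel's conjecture asserts that the field $\mathbb{Q}(x_1,\dots,x_n,e^{x_1},\dots,e^{x_n})$ has transcendence degree at least $n$ when the complex numbers $x_i$ are linearly independent over $\mathbb{Q}$. It is a case of Andr\'e's generalized period conjecture \cite{Andre}, in which a field of definition and the periods together have transcendence degree at least the dimension of a Galois group. Unlike the theorems of Lindemann-Weierstrass and Siegel-Shidlovskii, these statements allow the argument to be transcendental. We prove a statement of this kind for a family of zeta values in positive characteristic.

Let $q$ be a power of a prime $p$. Put $A:=\FF_q[\theta]$ and $K:=\FF_q(\theta)$, and write $A_{+,d}$ for the set of monic elements of $A$ of degree $d$. Let $\CI$ be the completed algebraic closure of $\FF_q((1/\theta))$, with $|\theta|=q$. The algebraic closures of $K$ and $\FF_q$ in $\CI$ are denoted by $\oK$ and $\FF$. We fix $z\in\oK$ with $z^{1-q}=-\theta$. The Carlitz period and the Anderson-Thakur function are
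\[
\tpi:=\theta z^{-1}\prod_{i\geq1}\big(1-\theta^{1-q^i}\big)^{-1},\qquad
\omega(t):=z^{-1}\prod_{i\geq0}\big(1-t/\theta^{q^i}\big)^{-1}.
\]

The work of Anderson, Brownawell and Papanikolas \cite{ABP}, \cite{Pap} led to strong results on Thakur's multiple zeta values $\zeta_A(s_1,\dots,s_r)$. Chang and Yu \cite{CY} found all algebraic relations in depth one. Chang \cite{Chang} showed that values of different weights are linearly independent over $\oK$, and Mishiba \cite{Mishiba} gave algebraically independent families in higher depth.

\subsection{Pellarin's functions and their values}
For finite sets $U_1,\dots,U_r\subset\ZZ_{\geq1}$ and positive integers $s_1,\dots,s_r$, Pellarin \cite{Pel12}, \cite{Pel16} introduced the series
\begin{equation}\label{E:pellarin}
\zeta_C\binom{U_1,\dots,U_r}{s_1,\dots,s_r}:=\sum_{d_1>\dots>d_r\geq0}\ \prod_{i=1}^r\ \sum_{a\in A_{+,d_i}}\frac{\prod_{j\in U_i}a(t_j)}{a^{s_i}}.
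\end{equation}
They lie in a Tate algebra and are entire functions of the $t_j$ (see also \cite{AP}). Gezmi\c{s} \cite{Gez} realized them as coordinates of logarithms of Anderson modules over Tate algebras. He proved that their non-zero values at points with coordinates in $\FF_q$ are transcendental, and he pointed out that a transcendence theory for these objects was missing. We develop such a theory for their values at general points.

The \emph{orbit} of $x\in\CI$ is the set $\{x^{q^i}: i\in\ZZ\}$, and $\Theta$ denotes the orbit of $\theta$. We call $\alpha=(\alpha_1,\dots,\alpha_\rho)\in(\CI\setminus\FF)^\rho$, where $\rho\geq0$, \emph{admissible} if $\theta,\alpha_1,\dots,\alpha_\rho$ have pairwise distinct orbits. A \emph{character} at $\alpha$ is an expression
\begin{equation}\label{E:char}
\psi(a)=\frac{\chi(a)\,a(\alpha_1)^{n_1}\cdots a(\alpha_\rho)^{n_\rho}}{a^s},\qquad s\geq1,\ n_j\geq0,
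\end{equation}
where $\chi(a)=a(\xi_1)\cdots a(\xi_l)$, with $l\geq0$ and $\xi_i\in\FF$, is an arbitrary Dirichlet character. The \emph{weight} of $\psi$ is $s$ and its \emph{multiweight} is $(s,n_1,\dots,n_\rho)$. We call $\psi$ \emph{even} if $l+n_1+\dots+n_\rho\equiv s\pmod{q-1}$, and \emph{odd} otherwise. Two characters are \emph{equivalent} if they have the same multiweight and their Dirichlet characters come from the same primitive one.

For a word $\fw=(\psi_1,\dots,\psi_r)$ in such characters we set
\[
\zeta(\fw):=\sum_{d_1>\dots>d_r\geq0}S_{d_1}(\psi_1)\cdots S_{d_r}(\psi_r),\qquad S_d(\psi):=\sum_{a\in A_{+,d}}\psi(a).
\]
The multiweight of $\fw$ is the sum of those of its letters. Since $a(x^q)=a(x)^q$, any finitely many values of the functions \eqref{E:pellarin}, at points with no coordinate in $\Theta$, have this form for one admissible $\alpha$.

Recall that a non-empty word in an ordered alphabet is a \emph{Lyndon word} if it is lexicographically smaller than each of its proper non-empty suffixes. Every letter is a Lyndon word. Our main result (proved in a stronger form as Theorem \ref{T:main2}) is the following.

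\begin{theorem}\label{T:main}
Let $\alpha\in\CI^\rho$ be admissible. Let $\psi_1,\dots,\psi_m$ be pairwise inequivalent odd characters at $\alpha$, of weights prime to $p$, with $\zeta(\psi_i)\neq0$. For every finite set $\cL$ of Lyndon words in $\psi_1<\dots<\psi_m$,
\[
\trdeg_K K\big(\alpha_1,\dots,\alpha_\rho,\ \tpi,\ \omega(\alpha_1),\dots,\omega(\alpha_\rho),\ \zeta(\fw):\fw\in\cL\big)\geq1+\rho+|\cL|.
\]
\end{theorem}

The condition $\zeta(\psi_i)\neq0$ is automatic when all $|\alpha_j|\leq1$, because then $|\zeta(\psi_i)-1|<1$.

There is also an inequality with no condition on the characters. In \S2 we recover $\tpi$, $\omega(\alpha_j)$ and $\zeta(\fw)$ from the values at $T=z$ of series $e$, $e_{\alpha_j}$ and $F_\fw$ in a variable $T$. Let $W$ be a finite set of words which is closed under deleting the last letter. Then $e$, the $e_{\alpha_j}$ and the $F_\fw$ with $\fw\in W$ satisfy a system of difference equations for $T\mapsto T^q$. Their transcendence degree $d(W)$ over $\CI(T)$ plays the part of the dimension of the motivic Galois group in the following analogue of Andr\'e's conjecture.

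\begin{theorem}\label{T:period}
For every admissible $\alpha$ and every such $W$,
\[
\trdeg_K K\big(\alpha_1,\dots,\alpha_\rho,\ \tpi,\ \omega(\alpha_1),\dots,\omega(\alpha_\rho),\ \zeta(\fw):\fw\in W\big)\geq d(W).
\]
Equality holds if $\alpha\in\oK^\rho$.
\end{theorem}

\subsection{Algebraic points and Dirichlet-Goss multiple $L$-values}
At algebraic points we obtain exact statements.

\begin{theorem}\label{T:alg}
Let $\alpha\in\oK^\rho$ be admissible.
\begin{itemize}
\item[(i)] Non-zero values $\zeta(\fw)$ of pairwise distinct multiweights are linearly independent over $\oK$. For every non-empty word $\fw$, the value $\zeta(\fw)$ is zero or transcendental.
\item[(ii)] Let $\psi_1,\dots,\psi_m$ be as in Theorem \ref{T:main}. Then $\tpi$, the $\omega(\alpha_j)$, and the values $\zeta(\fw)$ at all Lyndon words in the $\psi_i$ are algebraically independent over $\oK$. The values at all words in the $\psi_i$ are linearly independent over $\oK$.
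\end{itemize}
\end{theorem}

For $\rho=0$ the $\zeta(\fw)$ are the Dirichlet-Goss multiple $L$-values $L(\chi_1,\dots,\chi_r;s_1,\dots,s_r)$. Thus (i) extends the theorem of \cite{Gez} to all Dirichlet characters. By (ii), the number $\tpi$ and all the odd values $L(\chi;s)$, with $\chi$ primitive and $p\nmid s$, are algebraically independent. The case $\chi=1$ is in \cite{CY}, and the case of $s=1$ and a fixed prime modulus is due to Lutes and Papanikolas \cite{LP}. See \cite{Ye} for the transcendence of individual twisted $L$-values of $t$-modules.

For general $\rho$, part (ii) determines all algebraic relations among the values $\zeta(\psi)$ of Pellarin $L$-series at algebraic points (see \S4.3). In the introduction of \cite{Pel12}, Pellarin observed that Mahler's method applies to his one-variable series of weight one, which is a product, and he announced a criterion for the algebraic independence of its values at algebraic points. This corresponds to the numbers $\omega(\alpha_j)$ above.

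\subsection{Zeros of Pellarin $L$-series}
Put $L_s(t):=\sum_{d\geq0}\sum_{a\in A_{+,d}}a(t)/a^s$. The zeros of $L_1$ are $\theta^q,\theta^{q^2},\dots$ by \cite{Pel12}. Theorem \ref{T:main2}, applied at transcendental points, shows that the odd series behave in the opposite way.

\begin{corollary}\label{C:zeros}
Let $s$ run over the positive integers with $p\nmid s$ and $s\not\equiv1\pmod{q-1}$. Each $L_s$ has infinitely many zeros, and only finitely many of them lie in $\oK$. No two of these functions share a transcendental zero, and all their transcendental zeros together are algebraically independent over $K$.
\end{corollary}

\subsection{Mahler functions with transcendental coefficients}
The arithmetic part of our proofs is a general theorem. If $R\subset\CI$ is a finitely generated $\FF$-algebra, we say that an $\FF$-algebra homomorphism $\lambda:R\to\CI$ is \emph{near the inclusion} if $|\lambda(x)-x|$ is sufficiently small on a fixed finite set of generators. For $f\in R((T))$, the series $f^\lambda$ is obtained by applying $\lambda$ to the coefficients.

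\begin{theorem}\label{T:mahler}
Let $R\subset\CI$ be a finitely generated $\FF$-algebra and let $z_0\in R$ with $0<|z_0|<1$. Let $f_1,\dots,f_m\in R[[T]]$ satisfy
\begin{equation}\label{E:system}
\Delta(T)f_i(T^q)=a_i(T)f_i(T)+B_i(T,f_1,\dots,f_{i-1}),
\end{equation}
where $\Delta,a_i\in R[T]\setminus\{0\}$ and the $B_i$ are polynomials over $R$. Assume that $f_1^\lambda,\dots,f_m^\lambda$ are algebraically independent over $\CI(T)$ for all $\lambda$ near the inclusion. Then for all large $d$ the $f_i$ converge at $z_0^{q^d}$, and
\[
\trdeg_{\FF}R\big[f_1(z_0^{q^d}),\dots,f_m(z_0^{q^d})\big]\geq m+1.
\]
\end{theorem}

\begin{remark}
The idea of deforming periods into Mahler functions is due to Denis \cite{Denis}. For $R\subset\oK$, Theorem \ref{T:mahler} is contained in Fernandes' analogue \cite{Fer} of Nishioka's theorem \cite{Nis}. In characteristic zero, Mahler functions with algebraic coefficients were studied at transcendental points by Amou \cite{Amou} and Philippon \cite{Phi98}. Here the coefficients themselves are transcendental, so no Liouville inequality is available for them. We move them to a nearby point at which such an inequality holds in a given range of degrees. This follows the spirit of Philippon's approximation properties \cite{Phi00}. We then count absolute values, and no criterion for algebraic independence is needed.
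\end{remark}

\begin{remark}
For $q=2$ there are no odd characters, but Theorem \ref{T:period} and Theorem \ref{T:alg}(i) still apply to all words. We do not decide whether a Dirichlet-Goss multiple $L$-value outside Theorem \ref{T:alg}(ii) can vanish. The analogues of Schanuel's conjecture for the Carlitz exponential discussed in \cite{Pel17} are different statements and are not treated here.
\end{remark}

\subsection{Outline of the Paper}
In \S2 we recall a formula for power sums and define the series $F_\fw$. In \S3 we place all these series in a graded polynomial ring, and we show that its generators stay independent when $\theta$ and $\alpha$ are perturbed. This allows us to apply Theorem \ref{T:mahler} and to prove Theorem \ref{T:period}. In \S4 we use invariant differential forms to prove Theorem \ref{T:main} and its consequences. The Appendix contains the proof of Theorem \ref{T:mahler} and does not depend on the other sections.

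\section{Multiple Zeta Values and Mahler Functions}

\subsection{Preliminaries}
We fix an admissible $\alpha$ and an algebraically closed field $k\subset\CI$ containing $\theta$ and the $\alpha_j$. Set
\[
\cP:=\bigcup_{m\geq0}k((T^{1/q^m})),\qquad \vartheta:=-T^{1-q},\qquad \cK:=\bigcup_{m\geq0}k(\vartheta^{1/q^m})\subset\cP.
\]
The field $\cK$ is perfect. Let $\varphi$ be the $k$-linear automorphism $T\mapsto T^q$ of $\cP$, and let $\sigma:=\varphi^{-1}$. Its fixed field is $k$, and $\varphi\vartheta=\vartheta^q$. We view elements of $\cK$ as functions of $\vartheta$. Let $\cO\subset\cK$ be the ring of those with no pole in $\Theta$, and let $\fm\subset\cO$ be the ideal of those vanishing at $\theta$.

For $\beta\in k$ put
\[
e_\beta:=T\prod_{i\geq0}\big(1-\beta/\vartheta^{q^i}\big),\qquad e:=\varphi(e_\theta).
\]
A direct calculation gives
\begin{equation}\label{E:efunc}
\varphi e_\beta=\frac{e_\beta}{\beta-\vartheta},\qquad \sigma e=(\theta-\vartheta)e,\qquad e_{\beta^q}=(\beta^q-\vartheta)e_\beta^q.
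\end{equation}
If $\xi\in\FF_{q^d}$, the last identity shows that $e_\xi^{1-q^d}$ is a product of factors $\xi'-\vartheta$ with $\xi'\in\FF$.

Let $\Gamma$ be the subgroup of $\cP^\times/\cK^\times$ generated by $e$, the $e_{\alpha_j}$, and the $e_\xi$ with $\xi\in\FF$. We write $\Gamma$ additively and call its elements \emph{types}. Each $\gamma\in\Gamma$ is represented by a finite product
\begin{equation}\label{E:monomial}
E_\gamma=e^s\prod_j e_{\alpha_j}^{-n_j}\prod_\xi e_\xi^{-m_\xi},\qquad s,n_j,m_\xi\in\ZZ.
\end{equation}
We fix one such product for each $\gamma$, with $E_0=1$.

\begin{lemma}\label{L:types}
\begin{itemize}
\item[(i)] Suppose that a product $E$ of the form \eqref{E:monomial} lies in $\cK$. Then $s=n_1=\dots=n_\rho=0$ and $E\in\cO^\times$. Moreover $\prod_\xi a(\xi)^{m_\xi}=1$ for all monic $a$ prime to a fixed non-zero polynomial.
\item[(ii)] The $E_\gamma$, for $\gamma\in\Gamma$, are linearly independent over $\cK$.
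\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{E:efunc},
\[
h:=\varphi E/E=(\theta-\vartheta^q)^{-s}\prod_j(\alpha_j-\vartheta)^{n_j}\prod_\xi(\xi-\vartheta)^{m_\xi}.
\]
For $\beta\in k\setminus\FF$ and $f\in\cK^\times$ put $\delta_\beta(f):=\sum_{i\in\ZZ}q^i\ord_{\vartheta=\beta^{q^i}}f$. Since $\ord_x\varphi f=q\ord_{x^q}f$, we have $\delta_\beta(\varphi f)=\delta_\beta(f)$. Hence $0=\delta_\theta(h)=-s$ and $0=\delta_{\alpha_j}(h)=n_j$. A power of $E$ then has all its zeros and poles in $\FF\cup\{\infty\}$, so $E\in\cO^\times$. If the roots of $a$ avoid the zeros and poles of $E$ and the $\xi$ that occur, then
\[
\prod_\xi a(\xi)^{m_\xi}=\prod_{a(x)=0}h(x)=\prod_{a(x)=0}\frac{E(x^q)}{E(x)}=1.
\]

For (ii), take a shortest relation, divide it by one of its terms and apply $\varphi-1$. The result is a shorter relation, so it is trivial. Thus the ratios of the original terms lie in $k$, although their types are distinct. This is a contradiction.
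\end{proof}

By (i), $\wght(\gamma):=s$ is well defined and $E_\gamma E_\delta\in\cO^\times E_{\gamma+\delta}$. By (ii), the ring
\[
\cT:=\bigoplus_{\gamma\in\Gamma}\cK E_\gamma\subset\cP
\]
is graded by $\Gamma$. The series $e,e_{\alpha_1},\dots,e_{\alpha_\rho}$ are algebraically independent over $\cK$, and $\cT$ is algebraic over the field that they generate. Note that $T=e_0$ lies in $\cT$ and has weight $0$. From \eqref{E:efunc} we get
\begin{equation}\label{E:sigmaE}
\sigma E_\gamma\in(\theta-\vartheta)^{\wght(\gamma)}\cO^\times E_\gamma.
\end{equation}

\begin{remark}\label{R:formal}
So far we have used only that $\theta,\alpha_1,\dots,\alpha_\rho$ lie in $k\setminus\FF$ and have distinct orbits. The same will be true in \S3.1. The relations defining $\Gamma$ involve only the series $e_\xi\in\FF[[T]]$, so they do not depend on $k$, $\theta$ or $\alpha$.
\end{remark}

We have $\vartheta(z^{q^d})=\theta^{q^d}$. Put $b_d(t):=\prod_{i=0}^{d-1}(t-\theta^{q^i})$ and $\ell_d:=\prod_{i=1}^d(\theta-\theta^{q^i})$. For $\beta\notin\Theta$ and $d\geq0$,
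\begin{equation}\label{E:evalues}
e(z^{q^d})=-\frac{1}{\ell_d\tpi},\qquad e_\beta(z^{q^d})=\frac{1}{b_d(\beta)\omega(\beta)}.
\end{equation}
For $\xi\in\FF$ the numbers $e_\xi(z^{q^d})$ lie in $\oK^\times$.

Let $\cH\subset\cP$ be the ring of series which, as functions of some $T^{1/q^m}$, are meromorphic on every closed disc of radius less than $1$ and have no pole at $T=z^{q^d}$ for $d\geq0$. It contains $\cO$ and the $E_\gamma$, and it is stable under $\varphi$. If $f\in\cH$ and $\ord_Tf>0$, then $\sum_{d\geq0}\varphi^df$ lies in $\cH$ and may be evaluated term by term. Indeed, on each such disc almost all terms are analytic and they tend to $0$ uniformly.

\subsection{Power Sums}
We use the following result. For $n=0$ it is due to Anderson and Thakur \cite[\S3.7]{AT}. For $n\geq1$ it comes from the work of Angl\`es, Pellarin and Tavares Ribeiro \cite[\S6]{APT} and Demeslay \cite[\S3.3]{Dem}. The form below is read off from the explicit formula in \cite[\S2.2]{Gez}.

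\begin{theorem}\label{T:powersums}
Let $s\geq1$ and $n\geq0$. There are integers $m,r\geq0$, a non-zero $c\in A$ and a function
\[
Q=\frac{H}{\prod_{i=1}^n\prod_{j=1}^m(t_i-x^{1/q^j})},\qquad H\in\FF_q[t,t_1,\dots,t_n,x^{1/q^m}],
\]
of degree less than $(qs-n)/(q-1)$ in $x$, such that for all $d\geq0$
\[
\sum_{a\in A_{+,d}}\frac{a(t_1)\cdots a(t_n)}{a^s}=\frac{1}{c\,\ell_d^s}\prod_{i=1}^n\frac{b_d(t_i)}{b_r(t_i)}\cdot Q\big|_{t=\theta,\ x=\theta^{q^d}}.
\]
\end{theorem}

We fix these data for each pair $(s,n)$. Write a character \eqref{E:char} as $\psi(a)=a^{-s}a(\beta_1)\cdots a(\beta_n)$, where the $\beta_i$ are the $\xi$'s and the $\alpha_j$'s with their multiplicities. Set
\[
E_\psi:=\frac{e^s}{e_{\beta_1}\cdots e_{\beta_n}},\qquad Q_\psi:=\frac{Q|_{t=\theta,\ t_i=\beta_i,\ x=\vartheta}}{c\,b_r(\beta_1)\cdots b_r(\beta_n)},\qquad g_\psi:=Q_\psi E_\psi,
\]
and let $\gamma_\psi$ be the type of $E_\psi$. Inequivalent characters have distinct types by Lemma \ref{L:types}(i). As $\beta_i\notin\Theta$, we have $Q_\psi\in\cO$. Since $\ord_TE_\psi=qs-n$, Theorem \ref{T:powersums} and \eqref{E:evalues} give
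\begin{equation}\label{E:g}
\ord_Tg_\psi>0,\qquad g_\psi(z^{q^d})=E_\psi(z)S_d(\psi)\quad(d\geq0).
\end{equation}

\subsection{The Series $F_\fw$}
For $\fw=(\psi_1,\dots,\psi_r)$ we define
\[
F_\fw:=\sum_{d_1>\dots>d_r\geq0}\varphi^{d_1}(g_{\psi_1})\cdots\varphi^{d_r}(g_{\psi_r}),\qquad E_\fw:=E_{\psi_1}\cdots E_{\psi_r}.
\]
For the empty word, $F_\fw$, $E_\fw$ and $\zeta(\fw)$ are all $1$. With $\fw':=(\psi_1,\dots,\psi_{r-1})$ we have
\begin{equation}\label{E:Ffunc}
F_\fw=\sum_{d\geq1}\varphi^d\big(\sigma(g_{\psi_r})F_{\fw'}\big),\qquad \sigma F_\fw-F_\fw=\sigma(g_{\psi_r})F_{\fw'}.
\end{equation}
Hence $F_\fw\in\cH$. If $\fw$ has multiweight $(s,n_1,\dots,n_\rho)$, then \eqref{E:g} and \eqref{E:evalues} give
\begin{equation}\label{E:Fvalue}
F_\fw(z)=E_\fw(z)\zeta(\fw),\qquad E_\fw(z)\in\oK^\times\cdot\tpi^{-s}\prod_j\omega(\alpha_j)^{n_j}.
\end{equation}

\section{Towers of Sums}

\subsection{Towers}
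Let $(V_i)_{i\in I}$ be a family in $\cP$ which is algebraically independent over $\cT$. Suppose that each $V_i$ is assigned a type $\gamma_i\in\Gamma$ of weight $w_i\geq1$. Every element of $\cB:=\cT[V_i:i\in I]$ is uniquely a sum of \emph{terms} $hE_\delta V^\mu$, with $h\in\cK^\times$ and distinct pairs $(\delta,\mu)$. Such a term has \emph{type} $\delta+\sum\mu_i\gamma_i$ and \emph{level} $\sum\mu_iw_i$. The types make $\cB$ a graded ring. The level of an element is the largest level of its terms.

\begin{definition}
The family $(V_i)$ is a \emph{tower} if each $u_i:=\sigma V_i-V_i$ lies in $\cB$, is homogeneous of type $\gamma_i$, and has level less than $w_i$.
\end{definition}

In a tower, $u_i$ involves only variables of weight less than $w_i$. So $\sigma$ is an automorphism of $\cB$ which preserves types and levels. On the terms of top level it acts only through their coefficients $hE_\delta$.

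\begin{lemma}\label{L:simple}
For a tower, every non-zero $\sigma$-stable ideal of $\cB$ is the unit ideal.
\end{lemma}

\begin{proof}
Take $B\neq0$ in the ideal of least level, and with the fewest terms of that level. After multiplying by a unit of $\cT$, one of these terms is a monomial $V^\mu$. By minimality $\sigma B-B=0$. Hence $B\in k^\times$.
\end{proof}

The next proposition is a version in characteristic $p$ of a standard fact about sums in difference fields (cf.\ \cite{Karr}). The weights serve to exclude inseparable relations.

\begin{proposition}\label{P:key}
Let $(V_i)$ be a tower. Let $\gamma\in\Gamma$ have weight $w\geq1$, with $w\geq w_i$ for all $i$. Let $V\in\cP$ be such that $u:=\sigma V-V$ lies in $\cB$, is homogeneous of type $\gamma$, and has level less than $w$. If $V$ is algebraic over $\Frac\cB$, then $V=c+V'$, where $c\in k$ and $V'\in\cB$ is homogeneous of type $\gamma$ and of level at most $w$. The part of $V'$ of level $w$ lies in $k[V_i:i\in I]$.
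\end{proposition}

\begin{proof}
Let $P$ be the minimal polynomial of $V$. Then $P^\sigma(X+u)=P(X)$. So the coefficients $c_j$ of $P(V+Y)=\sum c_jY^j$ are fixed by $\sigma$, and lie in $k$. For $j\geq1$, the $j$-th divided derivative of $P$ has smaller degree than $P$ and takes the value $c_j$ at $V$. It is therefore the constant $c_j$. Thus $P(X+Y)=P(X)+\Lambda(Y)$, where $\Lambda\in k[Y]$ is additive and monic, say of degree $p^a$.

Put $G:=\Lambda(V)=-P(0)$. Then $\sigma G-G=\Lambda(u)\in\cB$, so the ideal $\{B\in\cB:BG\in\cB\}$ is $\sigma$-stable. By Lemma \ref{L:simple}, $G\in\cB$. Let $G_0$ be its component of type $p^a\gamma$. The types $p^j\gamma$ are distinct, so $\sigma G_0-G_0=u^{p^a}$. Hence
\begin{equation}\label{E:G0}
V^{p^a}-G_0\in k.
\end{equation}

Suppose that $a\geq1$, and write $\partial_i:=\partial/\partial V_i$. If some $\partial_jG_0$ is non-zero, choose such a $j$ with $w_j$ maximal. Then $u_i$ does not involve $V_j$ whenever $\partial_iG_0\neq0$, and the chain rule gives $\partial_j\sigma G_0=\sigma\partial_jG_0$. As $\partial_j(u^{p^a})=0$, the element $\partial_jG_0$ is fixed by $\sigma$, so it lies in $k^\times$. This is impossible, because its type has weight $p^aw-w_j>0$.

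Therefore every term of $G_0$ has the form $hE_\delta V^{p\mu}$, and comparing types shows that $\delta\in p\Gamma$. Since $\cK$ is perfect, $G_0$ is a $p$-th power in $\cB$. By \eqref{E:G0} we get $V^{p^{a-1}}\in\cB$, which contradicts $\deg P=p^a$.

Thus $a=0$, and we take $V':=G_0$. If $V'$ has level at least $w$, then the coefficients of its terms of top level are fixed by $\sigma$, because $u$ has smaller level. They lie in $k$, and the type of $V'$ forces the level to be $w$.
\end{proof}

\subsection{The Construction of a Regular Tower}
Given a tower, let $\fa\subset\cB$ be the span of the terms $hE_\delta V^\mu$ with $h\in\fm$ and $\wght(\delta)>0$. Put
\[
\cR:=k[V_i:i\in I]\oplus\fa.
\]
This is a graded ring and $\fa$ is an ideal of it. We write $B\mapsto\overline B$ for the projection $\cR\to k[V_i:i\in I]$. We call the tower \emph{regular} if for all $i$
\[
u_i\in\fa,\qquad \ord_Tu_i>0,\qquad V_i=\sum_{d\geq1}\varphi^du_i.
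\]
In this case \eqref{E:sigmaE} shows that $\sigma\fa\subset\fa$ and $(\sigma-1)\cR\subset\fa$. By induction on the weight, $\cR\subset\cH$. The elements of $\fa$ vanish at $z$, so
\begin{equation}\label{E:bar}
B(z)=\overline B(y)\quad\text{for }B\in\cR,\qquad\text{where } y_i:=V_i(z).
\end{equation}

The argument with poles in the next proof follows Chang \cite{Chang}.

\begin{lemma}\label{L:regular}
In Proposition \ref{P:key}, suppose that the tower is regular and $u\in\fa$. Then $V'\in\cR$.
\end{lemma}

\begin{proof}
The terms of level $w$ lie in $\cR$. Let $l<w$, and assume that the sum $V''$ of the terms of level greater than $l$ lies in $\cR$. Then $(\sigma-1)(V'-V'')\in\fa$. If $hE_\delta V^\mu$ is a term of $V'$ of level $l$, it follows that $\sigma(hE_\delta)-hE_\delta\in\fm E_\delta$. Since $\wght(\delta)=w-l$, we get from \eqref{E:sigmaE} that
\[
h(\vartheta)=(\theta-\vartheta)^{w-l}h_1(\vartheta)h(\vartheta^{1/q})+h_2(\vartheta),\qquad h_1\in\cO,\ h_2\in\fm.
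\]
The function $h$ has no pole at $\theta^{q^i}$ for $i\ll0$. The equation carries this property from $i$ to $i+1$, so $h\in\cO$. It then gives $h(\theta)=0$. We conclude by descending induction on $l$.
\end{proof}

\begin{proposition}\label{P:tower}
There is a regular tower with the following properties.
\begin{itemize}
\item[(i)] If $u\in\fa$ is homogeneous of type $\gamma$ and $\ord_Tu>0$, then $\sum_{d\geq1}\varphi^du=c+V'$, with $c\in k$ and $V'\in\cR$ homogeneous of type $\gamma$.
\item[(ii)] $F_\fw\in\cR$ for every word $\fw$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w\geq1$, and suppose that the variables of weight less than $w$ have been chosen. The homogeneous elements of $\fa$ of weight $w$ have level less than $w$, so later choices will not change them. Consider the sums $\sum_{d\geq1}\varphi^du$, where $u\neq0$ is such an element and $\ord_Tu>0$. Among these choose a maximal family which is algebraically independent over the ring constructed so far. Adjoin its members as the variables of weight $w$, each with the type of its $u$. Every other sum is algebraic over the enlarged ring, so Proposition \ref{P:key} and Lemma \ref{L:regular} apply to it. Induction on $w$ gives (i).

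For (ii), we show by induction on the length that $F_\fw$ is a sum of homogeneous elements of $\cR$ of non-negative order in $T$. Let $G$ be one of these summands for $F_{\fw'}$. By \eqref{E:sigmaE} and \eqref{E:g}, $u:=\sigma(g_{\psi_r})G$ is a homogeneous element of $\fa$ of positive order. The elements $c$ and $V'$ given by (i) have non-negative order. Now apply \eqref{E:Ffunc}.
\end{proof}

From now on $k$ is the algebraic closure of $K(\alpha_1,\dots,\alpha_\rho)$ in $\CI$, and we fix a tower as in Proposition \ref{P:tower}.

\subsection{Perturbation of Towers}
We first show that linear independence of Mahler functions is an open condition.

\begin{lemma}\label{L:open}
Let $R$ be a domain. Let the entries $g_i$ of a column $\mathbf g\in R((T))^n$ be linearly independent over $\Frac(R)(T)$. Suppose that $\Delta\,\varphi\mathbf g=\mathbf A\mathbf g$, where $\Delta\in R[T]$, $\mathbf A\in\Mat_n(R[T])$ and $\Delta\det\mathbf A\neq0$. Then there is a non-zero $r\in R$ such that the $g_i^\lambda$ are linearly independent over $\CI(T)$ for every homomorphism $\lambda:R\to\CI$ with $\lambda(r)\neq0$.
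\end{lemma}

\begin{proof}
We may restrict to those $\lambda$ with $(\Delta\det\mathbf A)^\lambda\neq0$. Suppose that the space $\mathcal N$ of rows $\mathbf n$ over $\CI(T)$ with $\mathbf n\mathbf g^\lambda=0$ has dimension $l\geq1$. It is stable under $\mathbf n\mapsto\varphi(\mathbf n)\mathbf A^\lambda$. Let $\mathbf p$ be its Pl\"ucker vector, with coprime polynomial entries of maximal degree $\eta$. Then $\varphi\mathbf p$ is proportional to the product of $\mathbf p$ and the adjugate of $\bigwedge^l\mathbf A^\lambda$. The entries of $\varphi\mathbf p$ are coprime, so $q\eta\leq\eta+c$ with $c$ independent of $\lambda$ and $l$. Thus $\eta\leq c$.

The space $\mathcal N$ contains a non-zero row whose entries are $0$ or, up to sign, entries of $\mathbf p$. So the series $T^jg_i^\lambda$ with $0\leq j\leq c$ are linearly dependent over $\CI$. But some maximal minor of the coefficient matrix of the series $T^jg_i$ is a non-zero element of $R$, and $\lambda$ must kill it.
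\end{proof}

Call $J\subset I$ \emph{closed} if $u_i\in\cT[V_j:j\in J]$ for all $i\in J$. Since $u_i$ involves only variables of smaller weight, every finite subset of $I$ lies in a finite closed one. Set
\[
k_J:=k\big(\tpi,\ \omega(\alpha_1),\dots,\omega(\alpha_\rho),\ y_i:i\in J\big).
\]
For closed $J$ and any $d\geq0$, this field is also generated over $k$ by the values at $z^{q^d}$ of $e$, the $e_{\alpha_j}$ and the $V_i$ with $i\in J$. This follows by induction on the weight from \eqref{E:evalues} and the identity $V_i(z^{q^d})-V_i(z^{q^{d+1}})=u_i(z^{q^{d+1}})$.

\begin{theorem}\label{T:tower}
If $J$ is finite and closed, then $\trdeg_Kk_J\geq1+\rho+|J|$.
\end{theorem}

\begin{proof}
Number $J=\{1,\dots,n\}$ by increasing weight and put $Y_i:=V_i/E_{\gamma_i}$. We have $\varphi V_i=V_i-\varphi u_i$, where $\varphi u_i$ is homogeneous of type $\gamma_i$ and of level less than $w_i$. Hence
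\begin{equation}\label{E:Y}
\varphi Y_i\in\cK^\times Y_i+\sum_{\sum\mu_jw_j<w_i}\cK\,Y^\mu.
\end{equation}
Choose $m$ so that all these series, and the finitely many elements of $\cK$ which occur in the $u_i$ and in \eqref{E:Y}, lie in $k((T_1))$, where $T_1:=T^{1/q^m}$. After multiplication by powers of $T_1$, the series
\begin{equation}\label{E:list}
e,\ e_{\alpha_1},\dots,e_{\alpha_\rho},\ Y_1,\dots,Y_n
\end{equation}
satisfy a system \eqref{E:system} in the variable $T_1$. Let $R\subset k$ be generated over $\FF$ by $\theta$, the $\alpha_j$, the number $z_0:=z^{1/q^m}$, the coefficients of the rational functions involved, and the inverses of the lowest coefficients of their denominators. Since $V_i=\sum_{d\geq1}\varphi^du_i$, all our series have coefficients in $R$.

We check the hypothesis of Theorem \ref{T:mahler}. Let $\lambda$ be near the inclusion. First, $\lambda\theta,\lambda\alpha_1,\dots,\lambda\alpha_\rho$ lie outside $\FF$ and have distinct orbits. Indeed $\FF$ is closed in $\CI$. If $\beta\notin\FF$, then as $i\to+\infty$ the power $x^{q^i}$ tends to infinity or approaches $\FF$, uniformly for $x$ near $\beta$. So only finitely many equations $x'=x^{q^i}$ between the coordinates have to be avoided, and this is an open condition. By Remark \ref{R:formal}, \S2.1 and \S3.1 apply over $\CI$ to the perturbed elements, with the same group $\Gamma$. Call the resulting rings $\cK'$ and $\cT'$.

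It is enough to show that the $V_i^\lambda$ are algebraically independent over $\cT'$. Suppose not, and let $V_i^\lambda$ be the first one which is algebraic over the ring generated by its predecessors. These predecessors form a tower with weights at most $w_i$. We apply Proposition \ref{P:key} to $V_i^\lambda$ and divide by $E_{\gamma_i}^\lambda$. This gives a non-trivial $\cK'$-linear relation among the images under $\lambda$ of
\begin{equation}\label{E:finite}
E_{\gamma_i}^{-1},\qquad Y_i,\qquad Y_1^{\mu_1}\cdots Y_{i-1}^{\mu_{i-1}}\quad\Big(\sum\mu_jw_j\leq w_i\Big).
\end{equation}
These images lie in $\CI((T_1))$, so they also satisfy a relation over $\CI(T_1)$.

On the other hand, the series \eqref{E:finite} are linearly independent over $k(T_1)$. They involve distinct monomials in the $V_j$, except for $E_{\gamma_i}^{-1}$ and $1$, which have different weights. By \eqref{E:Y} they satisfy a linear system with an invertible triangular matrix. Lemma \ref{L:open} now excludes the relation for all $\lambda$ near the inclusion. There are only finitely many $i$, so the hypothesis holds.

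By Theorem \ref{T:mahler}, the ring generated by $R$ and the values of \eqref{E:list} at $T=z^{q^d}$, for large $d$, has transcendence degree at least $2+\rho+n$ over $\FF$. This ring is contained in $k_J$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:period}}
A non-zero element of $\cH$ does not vanish at $z^{q^d}$ for large $d$. So if $f\in\cH$ is algebraic over $\cK(f_1,\dots,f_n)$, with $f_i\in\cH$, then $f(z^{q^d})$ is algebraic over $k(f_1(z^{q^d}),\dots,f_n(z^{q^d}))$ for large $d$.

\begin{proof}[Proof of Theorem \ref{T:period}]
Let $k_W$ be generated over $k$ by $\tpi$, the $\omega(\alpha_j)$ and the $\zeta(\fw)$ with $\fw\in W$. It is algebraic over the field in the statement. By \eqref{E:evalues}, \eqref{E:Ffunc} and \eqref{E:Fvalue}, it is also generated by the values at $z^{q^d}$ of $e$, the $e_{\alpha_j}$ and the $F_\fw$, for any $d\geq0$. These series have transcendence degree $d(W)$ over $\cK$. By the observation above, $\trdeg_kk_W\leq d(W)$.

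Choose a finite closed $J$ with $F_\fw\in\cT[V_i:i\in J]$ for all $\fw\in W$. There is a subset $J'\subset J$ with $1+\rho+|J|-d(W)$ elements such that each $V_i$ with $i\in J$ is algebraic over the field generated over $\cK$ by the above series and the $V_j$ with $j\in J'$. Evaluating at $z^{q^d}$ for large $d$, we find $\trdeg_{k_W}k_J\leq|J'|$. Theorem \ref{T:tower} gives $\trdeg_Kk_W\geq d(W)$. If $\alpha$ is algebraic, then $k=\oK$ and the two inequalities give equality.
\end{proof}

\section{Lyndon Words}

\subsection{Invariant Differential Forms}
Let $d:\cB\to\bigoplus_i\cB\,dV_i$ be the $\cT$-linear differential. We give $dV_i$ the type $\gamma_i$, and we let $\sigma$ act on forms so that it commutes with $d$. The derivations $\partial_i$ preserve $\cR$ and $\fa$, so $d$ commutes with $B\mapsto\overline B$.

\begin{definition}
A character $\psi$ is \emph{degenerate} if $F_\psi/E_\psi\in\cK$.
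\end{definition}

\begin{lemma}\label{L:depthone}
Let $\psi$ be odd and of weight $s$ prime to $p$. If $\psi$ is degenerate, then $\zeta(\psi)=0$. If not, then $dF_\psi$ is non-zero and homogeneous of type $\gamma_\psi$.
\end{lemma}

\begin{proof}
In the degenerate case $F_\psi\in\cR\cap\cK E_\psi\subset\fa$, so $F_\psi(z)=0$.

Say that $f\in\cP$ has parity $\nu\in\ZZ/(q-1)\ZZ$ if all its exponents are congruent to $\nu$ modulo $(q-1)\ZZ[1/p]$. Elements of $\cK$ have parity $0$, the series $e$ and $e_\beta$ have parity $1$, and $\varphi$ preserves parity. By induction on the weight, $V_i$ has the parity of $E_{\gamma_i}$. By Proposition \ref{P:tower}(i), $F_\psi=c+V'$ with $V'\in\cR$ of type $\gamma_\psi$. Both $F_\psi$ and $V'$ have the parity of $E_\psi$, which is non-zero since $\psi$ is odd. Hence $c=0$.

Suppose that $dF_\psi=0$. Then $F_\psi$ is a polynomial in the $V_i^p$ over $\cT$, so its level is divisible by $p$. If this level were positive, the coefficients of top level would lie in $k$, because $\sigma F_\psi-F_\psi$ has level $0$. The level would then be $s$, which is prime to $p$. So the level is $0$ and $\psi$ is degenerate.
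\end{proof}

Let $\psi_1,\dots,\psi_m$ be pairwise inequivalent, odd, non-degenerate characters of weights prime to $p$. Fix $r\geq1$. Let $\mathbb{A}$ be the free associative $k$-algebra on $X_1,\dots,X_m$ modulo the words of length greater than $r$, and let $X_\fw$ be the monomial of a word $\fw$. Put
\[
F:=\sum_\fw F_\fw X_\fw\in(\cR\otimes_k\mathbb{A})^\times,\qquad \varpi:=dF\cdot F^{-1}.
\]
By \eqref{E:Ffunc} we have $\sigma F=F\cdot(1+\sum_i\sigma(g_{\psi_i})X_i)$. The second factor is killed by $d$, so $\sigma\varpi=\varpi$. Let $\eta_1,\dots,\eta_n$ be a basis of the $k$-span of the coefficients of $\varpi$. Write $\varpi=\sum_a\eta_a\Xi_a$ with $\Xi_a\in\mathbb{A}$, and let $\fg$ be the $k$-span of the $\Xi_a$.

\begin{proposition}\label{P:lie}
\begin{itemize}
\item[(i)] The forms $\eta_a$ remain linearly independent after applying to their coefficients any $k$-algebra homomorphism from $\cR$ to a field.
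\item[(ii)] For each Lyndon word $\fw$ of length at most $r$, the space $\fg$ contains an element $\Xi_\fw=X_\fw+(\text{later words})$. Here words are ordered first by length and then lexicographically.
\end{itemize}
\end{proposition}

\begin{proof}
Order the indices $i$ compatibly with the weights. Let $\eta=\sum B_idV_i$ be a non-zero form fixed by $\sigma$, and let $j$ be the largest index with $B_j\neq0$. The forms $du_i$ with $i\leq j$ do not involve $dV_j$. Hence $\sigma B_j=B_j$, and $B_j\in k^\times$. By elimination over $k$, the span of the $\eta_a$ has a basis in echelon form with pivots in $k^\times$. This proves (i).

By (i), applied to $\cR\subset\Frac\cB$, the forms $\eta_a\wedge\eta_b$ with $a<b$ are linearly independent. The identity $d\varpi=\varpi\wedge\varpi$ reads
\[
\sum_ad\eta_a\,\Xi_a=\sum_{a<b}\eta_a\wedge\eta_b\,[\Xi_a,\Xi_b].
\]
Reducing modulo $\fg$, we see that $\fg$ is closed under brackets. The coefficient of $X_i$ in $\varpi$ is $dF_{\psi_i}$. These forms are non-zero and have distinct types by Lemma \ref{L:depthone}, so they are linearly independent. Hence $\fg$ contains an element $X_i+(\text{longer words})$ for each $i$. The standard bracketing of a Lyndon word $\fw$ is $X_\fw$ plus an integral combination of lexicographically larger words of the same length \cite[Thm. 5.1]{Reu}. Applying this bracketing to our elements gives (ii).
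\end{proof}

\subsection{Proof of Theorems \ref{T:main} and \ref{T:alg}}
By Lemma \ref{L:depthone}, the next result contains Theorem \ref{T:main}.

\begin{theorem}\label{T:main2}
The inequality of Theorem \ref{T:main} holds whenever $\psi_1,\dots,\psi_m$ are pairwise inequivalent, odd, non-degenerate characters of weights prime to $p$.
\end{theorem}

\begin{proof}
Let $r$ bound the lengths of the words in $\cL$. Choose a finite closed set $J$ which contains all variables occurring in $F$. Consider the polynomial map
\[
\Phi:=(\overline F_\fw)_{\fw\in\cL}:\CI^J\to\CI^{\cL},
\]
which is defined over $k$, and the point $y=(y_i)_{i\in J}$. By Proposition \ref{P:lie}(i), the forms $\overline\eta_a$ are linearly independent at $y$. So for each $\fw\in\cL$ there is a tangent vector $D_\fw$ at $y$ with $\overline\varpi(D_\fw)=\Xi_\fw$. Then
\[
d\overline F(D_\fw)=\Xi_\fw\overline F(y)=X_\fw+(\text{later words}).
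\]
Thus the matrix $(d\overline F_{\fw_2}(D_{\fw_1}))_{\fw_1,\fw_2\in\cL}$ is triangular with diagonal entries $1$, and $\Phi$ is smooth at $y$. The fibre through $y$ has dimension $|J|-|\cL|$ at $y$. Hence $k(y)$ has transcendence degree at most $|J|-|\cL|$ over $k(\Phi(y))$. By Theorem \ref{T:tower},
\[
\trdeg_Kk\big(\tpi,\omega(\alpha_1),\dots,\omega(\alpha_\rho),\Phi(y)\big)\geq1+\rho+|\cL|.
\]
By \eqref{E:Fvalue} and \eqref{E:bar}, this field is algebraic over the field in Theorem \ref{T:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:alg}]
Here $k=\oK$. By Theorem \ref{T:tower}, the numbers $\tpi$, $\omega(\alpha_j)$ and $y_i$, for $i\in I$, are algebraically independent over $\oK$. If $\fw$ has multiweight $(s,n_1,\dots,n_\rho)$, then \eqref{E:Fvalue} and \eqref{E:bar} give
\[
\zeta(\fw)\in\oK^\times\cdot\overline F_\fw(y)\,\tpi^s\prod_j\omega(\alpha_j)^{-n_j}.
\]
This proves (i).

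The first assertion of (ii) follows from Theorem \ref{T:main}. For the second, it is enough to show that the polynomials $\overline F_\fw$ are linearly independent over $k$. Take a non-trivial relation $\sum c_\fw\overline F_\fw=0$ in which the greatest length $r$ of a word is minimal. Clearly $r\geq1$. We differentiate and use $d\overline F=\overline\varpi\,\overline F$. By Proposition \ref{P:lie}(i), the coefficients of $\Xi\overline F$ satisfy the same relation for every $\Xi\in\fg$. Take $\Xi=X_i+(\text{longer words})$, where $\psi_i$ is the first letter of a word of length $r$ in the relation. We obtain a non-trivial relation whose greatest length is $r-1$, a contradiction.
\end{proof}

\subsection{Applications to Pellarin $L$-series}
Consider finitely many values $\zeta(\psi)$ at an algebraic admissible $\alpha$. They satisfy three known kinds of relations.
\begin{itemize}
\item[(a)] $\zeta(\psi^p)=\zeta(\psi)^p$.
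\item[(b)] If $\psi_0$ is obtained from $\psi$ by making $\chi$ primitive, then $\zeta(\psi)$ is $\zeta(\psi_0)$ times finitely many Euler factors $1-\psi_0(P)$.
\item[(c)] If $\psi$ is even, then $\zeta(\psi)\in\oK\cdot\tpi^s\prod_j\omega(\alpha_j)^{-n_j}$.
\end{itemize}
The last one follows from a theorem of Angl\`es and Pellarin \cite[Thm. 1]{AP}, due to Carlitz for $n=0$. It states that for $n\equiv s\pmod{q-1}$ the function $\tpi^{-s}\omega(t_1)\cdots\omega(t_n)\sum_aa(t_1)\cdots a(t_n)a^{-s}$ lies in $K(t_1,\dots,t_n)$, with poles only on hyperplanes $t_i=\theta^{q^j}$.

After replacing the $\alpha_j$ by suitable $q$-power roots, each of our characters is a $p^a$-th power of one whose weight is prime to $p$. So (a), (b) and (c) express our values through $\tpi$, the $\omega(\alpha_j)$, and the values at pairwise inequivalent odd characters of weights prime to $p$. Among the latter values, those at degenerate characters vanish by Lemma \ref{L:depthone}. By Theorem \ref{T:main2}, the others, together with $\tpi$ and the $\omega(\alpha_j)$, are algebraically independent. Thus there are no further algebraic relations.

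\begin{proof}[Proof of Corollary \ref{C:zeros}]
For $c\geq0$ and $x\notin\Theta\cup\FF$, let $\psi_{x,c,s}(a):=a(x)^{q^c}/a^s$. This character is odd and $\zeta(\psi_{x,c,s})=L_s(x^{q^c})$. The coefficients of the series $Y:=F_\psi/E_\psi$ attached to it are fixed rational functions of $x$ over $K$. So if $\psi_{x,c,s}$ were degenerate for one $x$ transcendental over $K$, it would be degenerate for all such $x$. By Lemma \ref{L:depthone}, $L_s$ would then vanish identically, whereas $L_s(0)\neq0$. Hence $\psi_{x,c,s}$ is non-degenerate for all transcendental $x$.

Let $(\beta_1,s_1),\dots,(\beta_m,s_m)$ be distinct pairs with $\beta_i$ transcendental and $L_{s_i}(\beta_i)=0$. Choose $\alpha_1,\dots,\alpha_\rho$, one in each orbit that contains some $\beta_i$, so that $\beta_i=\alpha_{j(i)}^{q^{c_i}}$ with $c_i\geq0$. The characters $\psi_{\alpha_{j(i)},c_i,s_i}$ satisfy the hypotheses of Theorem \ref{T:main2}, and their values are $0$. Therefore
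\[
\trdeg_KK\big(\alpha_1,\dots,\alpha_\rho,\tpi,\omega(\alpha_1),\dots,\omega(\alpha_\rho)\big)\geq1+\rho+m.
\]
It follows that $\trdeg_KK(\beta_1,\dots,\beta_m)\geq m$. This proves the last sentence of the corollary.

Now fix $s$, take $c=0$, and let $x$ be transcendental. The series $1$ and $Y$ satisfy the hypotheses of Lemma \ref{L:open}, in a variable $T^{1/q^m}$, over the ring $K[x,1/b_r(x)]$. Here $m$ and $r$ come from Theorem \ref{T:powersums}, and we use that $Y$ is a series in $\vartheta^{-1/q^m}$ which is not rational. Hence $\psi_{\beta,0,s}$ is non-degenerate for all but finitely many $\beta\in\oK\setminus(\Theta\cup\FF)$. By Theorem \ref{T:main2}, the values $L_s(\beta)$ at such points in distinct orbits are algebraically independent. In particular they are non-zero, and $L_s$ is not a polynomial. An entire function on $\CI$ which is not a polynomial has infinitely many zeros.

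It remains to see that $L_s$ has no zero in $\Theta\cup\FF$. If $|\beta|<q^s$, then $|L_s(\beta)-1|<1$. Otherwise $\beta=\theta^{q^c}$ with $q^c>s$, and $L_s(\beta)=\sum_d\sum_{a\in A_{+,d}}a^{q^c-s}$ lies in $A$. Since $q-1$ does not divide $q^c-s$, the terms with $d\geq1$ are divisible by $\theta$. So $L_s(\beta)\equiv1\pmod\theta$.
\end{proof}

\appendix

\section{The Proof of Theorem \ref{T:mahler}}

We write $v:=-\log_q|\cdot|$. For a vector, $v$ denotes the minimum over the coordinates. Since $v$ is trivial on $\FF^\times$, elements of $\CI^\times$ with distinct valuations are linearly independent over $\FF$. We will produce many such elements as polynomials of small degree in the values of the $f_i$.

\subsection{A Zero Estimate}
The following bound is much weaker than Nishioka's \cite{Nis}, but it is elementary and uniform in the coefficients.

\begin{lemma}\label{L:zero}
Let $f_1,\dots,f_m\in\CI[[T]]$ be algebraically independent over $\CI(T)$ and satisfy a system \eqref{E:system} over $\CI$. Then for every non-zero $P\in\CI[T,X_1,\dots,X_m]$,
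\[
\ord_TP(T,f)\leq c\,(\deg P)^{2^m}.
\]
The constant $c$ depends only on $m$, $q$ and a bound for the degrees of $\Delta$, $a_i$ and $B_i$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. The bound is superadditive in the degree, so we may assume that $P$ is irreducible of degree $N$ and involves $X_m$. Put
\[
P^*:=\Delta^NP\big(T^q,(a_1X_1+B_1)/\Delta,\dots,(a_mX_m+B_m)/\Delta\big).
\]
This polynomial has degree $O(N)$, and it has the same degree in $X_m$ as $P$. Moreover $P^*(T,f)=\Delta^N\varphi(P(T,f))$, so $\ord_TP^*(T,f)\geq q\ord_TP(T,f)$.

If $P$ divides $P^*$, let $P_1:=P^*/P$. Otherwise let $P_1$ be the resultant of $P$ and $P^*$ with respect to $X_m$, which lies in the ideal $(P,P^*)$. In both cases $P_1$ is non-zero, is free of $X_m$, has degree $O(N^2)$, and satisfies $\ord_TP_1(T,f)\geq\ord_TP(T,f)$. The induction hypothesis applies to $P_1$.
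\end{proof}

\subsection{Approximation of the Coefficients}
We need a \L ojasiewicz inequality whose constant does not depend on the equations (cf.\ \cite{JKS}).

\begin{lemma}\label{L:loj}
Let $Y$ be an irreducible subvariety of affine $n$-space over $\FF$, and let $g$ be a polynomial over $\FF$, both of degree at most $D$. Let $c_0\geq0$ and $L\geq1$. Let $y\in Y(\CI)$ satisfy $g(y)\neq0$ and $v(y)\geq-c_0$. If $v(y-y')<L$ for every zero $y'$ of $g$ in $Y(\CI)$, then
\[
v(g(y))\leq(1+2c_0)LD^4.
\]
\end{lemma}

\begin{proof}
We may assume that $\dim Y\geq1$. Let $Z$ be an irreducible component of $Y\cap\{g=0\}$, of dimension $\delta$. Projecting its projective closure from $y$ to the hyperplane at infinity gives a closed set $S\subset\mathbb{P}^{n-1}_{\CI}$ of dimension at most $\delta$. The reduction of $S$ to $\mathbb{P}^{n-1}_\FF$ also has dimension at most $\delta$, because the closure of $S$ over the valuation ring is flat. Choose $\delta+1$ linear forms over $\FF$ with no common zero on this reduction, and let $\pi$ be the linear map that they define. Then $v(\pi(y'-y))=v(y'-y)<L$ for all $y'\in Z(\CI)$.

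The set $S$ contains the points of $Z$ at infinity, so $\pi$ is finite on $Z$. Hence $\pi(Z)$ is a hypersurface $\{G_Z=0\}$ over $\FF$, with $\deg G_Z\leq\deg Z$. Choose $u\in\FF^{\delta+1}$ at which the top form of $G_Z$ does not vanish. The polynomial $G_Z(\pi(y)+tu)$ in $t$ has leading coefficient in $\FF^\times$, and all its roots have valuation less than $L$. So $v(G_Z(\pi(y)))\leq L\deg Z$.

Let $G$ be the product of the polynomials $G_Z\circ\pi$ over all components $Z$. It vanishes on $Y\cap\{g=0\}$. By B\'ezout's inequality, $\deg G\leq D^2$ and $v(G(y))\leq LD^2$.

Homogenize with a variable $x_0$, and work on the normalization $\widetilde Y$ of the projective closure of $Y$. The divisor of $g$ on $\widetilde Y$ has degree at most $D^2$, so its multiplicities are at most $D^2$. It is supported on the zeros of $x_0G$. Therefore $(x_0G)^{D^2}/g$ is a global section of $\cO_{\widetilde Y}(l)$, with $0\leq l\leq2D^4$. The point $y$ lifts to $\widetilde Y$, and it extends to the valuation ring of $\CI$ because $\widetilde Y$ is proper over $\FF$. Hence $v(G(y)^{D^2}/g(y))\geq-c_0l$, and the lemma follows.
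\end{proof}

\begin{proposition}\label{P:gap}
Let $X$ be an irreducible subvariety of affine $n$-space over $\FF$, and let $x\in X(\CI)$. There is a constant $c$ with the following property. For every large integer $D$ there are $H\in[D,D^c]$ and $x'\in X(\CI)$ such that
\begin{itemize}
\item[(i)] $v(x-x')\geq DH$;
\item[(ii)] every polynomial $g$ over $\FF$ of degree at most $D$ satisfies $g(x')=0$ or $v(g(x'))\leq H$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\delta:=\dim X$ and $c_0:=\max\{0,-v(x)\}$, and take $D\geq\max\{2,\deg X,1+2c_0\}$. Put $D_j:=D^{2^j}$ and $H_\delta:=D$, and put $H_j:=D_j^5DH_{j+1}$ for $j<\delta$.

We construct irreducible varieties $Y_j\subset X$ over $\FF$, of dimension $\delta-j$ and degree at most $D_j$, and points $x_j\in Y_j(\CI)$ with $v(x-x_j)\geq DH_j$. We start with $Y_0=X$ and $x_0=x$. If (ii) holds for $x_j$ and $H_j$, we stop. Otherwise some $g$ of degree at most $D$ has $g(x_j)\neq0$ and $v(g(x_j))>H_j$. By Lemma \ref{L:loj}, with $D_j$ in place of $D$ and $L=DH_{j+1}$, there is a zero $x_{j+1}$ of $g$ on $Y_j$ with $v(x_j-x_{j+1})\geq DH_{j+1}$. Let $Y_{j+1}$ be a component of $Y_j\cap\{g=0\}$ containing it. The process stops at $j=\delta$ at the latest, because then $x_j\in\FF^n$.
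\end{proof}

\subsection{Counting Absolute Values}

\begin{proof}[Proof of Theorem \ref{T:mahler}]
We may assume that $m\geq1$. Inverting finitely many non-zero elements of $R$ does not affect the hypothesis or the conclusion. Implied constants below do not depend on the large integer $N$.

\textit{Step 1: Degrees of the coefficients.} Give the variables $X_i$ positive integral weights such that $B_i$ has weighted degree less than that of $X_i$. Let $\mathbf f$ be the column of all monomials in the $f_i$ whose weighted degree is at most the largest of these weights. It contains $1$ and the $f_i$. By \eqref{E:system}, $\varphi\mathbf f=\mathbf A\mathbf f$ for an invertible triangular matrix $\mathbf A$ over $\Frac(R)(T)$. After localizing $R$, we can write $\mathbf A^{-1}=T^{-u}\Delta_0^{-1}\mathbf A_0$, with $\Delta_0\in1+TR[T]$ and $\mathbf A_0$ a matrix over $R[T]$. With $\Pi:=\prod_{i\geq0}\varphi^i\Delta_0$ we get
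\[
T^u\,\Pi\mathbf f=\mathbf A_0\,\varphi(\Pi\mathbf f).
\]

Let $x=(x_1,\dots,x_n)$ generate $R$, and let $R_{\leq D}$ be the set of values at $x$ of the polynomials over $\FF$ of degree at most $D$. Its elements have valuation at least $-O(D)$. The last equation expresses the coefficient of $T^i$ in $\Pi\mathbf f$ through those of index at most $(i+u)/q$. So this coefficient has entries in $R_{\leq O(\log(i+2))}$. Consequently, if $P\in R_{\leq D}[T,X_1,\dots,X_m]$ has total degree at most $N$, then
\begin{equation}\label{E:coeff}
\Pi^NP(T,f)=\sum_{i\geq0}c_iT^i,\qquad c_i\in R_{\leq D+O(N\log(i+2))}.
\end{equation}
We also see that $\Pi$ and the $\Pi f_i$ converge on the open unit disc. Write $\mathbf A=\mathbf A_1/\Delta_1$ over $R[T]$. Let $z_1:=z_0^{q^d}$, where $d$ is so large that $|\Pi(\tau)|=1$ and $\Delta_1(\tau)\neq0$ whenever $0<|\tau|\leq|z_1|$. We must show that $t:=\trdeg_\FF R[f(z_1)]$ is at least $m+1$.

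\textit{Step 2: Many orders of vanishing.} Put $D:=\lceil N(\log N)^2\rceil$ and $D_*:=N^{2^m+1}$. Apply Proposition \ref{P:gap}, with $D_*$ in place of $D$, to the Zariski closure of $x$ over $\FF$. We obtain $H$ with $D_*\leq H\leq N^{O(1)}$, and a point $x'$, which defines a homomorphism $\lambda:R\to\CI$. For large $N$ it is near the inclusion, and $\Delta^\lambda$ and the $a_i^\lambda$ are non-zero. For $b\in R_{\leq2D}$ we have $v(b)\geq-H$ and $v(b-\lambda b)\geq D_*H-H$. Therefore
\begin{equation}\label{E:dich}
v(b)\geq(D_*-1)H\ \text{ if }\lambda b=0,\qquad |v(b)|\leq H\ \text{ if }\lambda b\neq0.
\end{equation}

Let $h(D):=\dim_\FF\lambda(R_{\leq D})$. This is the number of standard monomials of degree at most $D$ for the ideal of $x'$, with respect to a monomial order which refines the degree. Standard monomials are closed under division. Halving the exponents and rounding down therefore shows that $h(2D)\leq2^nh(D)$.

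Since the $f_i^\lambda$ are algebraically independent, the images under $\lambda$ of the series \eqref{E:coeff} form an $\FF$-vector space of dimension $h(D)\binom{N+m+1}{m+1}$. By Lemma \ref{L:zero}, its non-zero elements have order at most some $M=O(N^{2^m})$. For $i\leq M$ we have $c_i\in R_{\leq2D}$. So each graded piece of the filtration by order has dimension at most $h(2D)$. It follows that the set $\mathcal S\subset[0,M]$ of orders which occur has at least $2^{-n}\binom{N+m+1}{m+1}$ elements. For each $\nu\in\mathcal S$ choose a polynomial $P_\nu$ as in \eqref{E:coeff} with $\lambda c_i=0$ for $i<\nu$ and $\lambda c_\nu\neq0$.

\textit{Step 3: Many absolute values.} Let $j$ be the least integer with $\kappa:=q^jv(z_1)\geq8H$, and put $\tau:=z_1^{q^j}$. Then $\kappa\leq8qH$ and $j=O(\log N)$. We evaluate the series \eqref{E:coeff} of $P_\nu$ at $\tau$. By \eqref{E:dich}, the term of index $\nu$ has valuation in $[\nu\kappa-H,\nu\kappa+H]$. The terms with $i<\nu$ have valuation at least $(D_*-1)H$, which exceeds $M\kappa+H$ for large $N$. For $i>\nu$ we have $\log(i+2)\leq\log(\nu+2)+i-\nu$, so \eqref{E:coeff} gives $v(c_i)\geq-(1+i-\nu)H$. These terms have valuation at least $\nu\kappa+6H$. Hence
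\[
\big|v\big(P_\nu(\tau,f(\tau))\big)-\nu\kappa\big|\leq H\leq\kappa/8.
\]
It follows that the numbers
\begin{equation}\label{E:numbers}
z_1^lP_\nu(\tau,f(\tau)),\qquad \nu\in\mathcal S,\quad 0\leq l<q^j/2,
\end{equation}
have pairwise distinct valuations. They span an $\FF$-vector space of dimension $\gg q^jN^{m+1}$.

\textit{Step 4: An upper bound.} We have $\mathbf f(\tau)=\mathbf A(z_1^{q^{j-1}})\cdots\mathbf A(z_1)\mathbf f(z_1)$. Put $\varepsilon:=\prod_{i<j}\Delta_1(z_1^{q^i})\neq0$. Then $\varepsilon$ and the $\varepsilon f_i(\tau)$ are polynomials over $\FF$ of degree $O(q^j)$ in $z_1$ and of degree $O(j)$ in the tuple $\mathbf u:=(x,f(z_1))$. So, after multiplication by $\varepsilon^N$, the numbers \eqref{E:numbers} are polynomials of degree $O(Nq^j)$ in $z_1$ and of degree $O(D)$ in $\mathbf u$.

Extend $z_1$ to a transcendence basis $z_1,\dots,z_t$ of $\FF(\mathbf u)$. Choose a basis of $\FF(\mathbf u)$ over $\FF(z_1,\dots,z_t)$ which contains $1$. Let $\Delta_2\in\FF[z_1,\dots,z_t]$ be a common denominator of the matrices of multiplication by the entries of $\mathbf u$. If $|\mu|\leq L$, the coordinates of $\Delta_2^L\mathbf u^\mu$ are polynomials of degree $O(L)$ in $z_1,\dots,z_t$. Since $D=O(q^j)$, the numbers \eqref{E:numbers} therefore span a space of dimension $O(Nq^jD^{t-1})$.

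Comparing with Step 3 gives $N^m=O\big((N\log^2N)^{t-1}\big)$ for all large $N$. Hence $t\geq m+1$.
\end{proof}

\end{document}
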